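\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}
\numberwithin{equation}{section}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[BV solutions of the three-dimensional Bean--Kim model]{Balanced viscosity solutions of the three-dimensional Bean--Kim model of superconductivity by a staggered local minimization algorithm}
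\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hard superconductors are described by a rate-independent law, the critical-state model. If the critical current density depends on the local magnetic field, as in Kim's law, this model is a quasi-variational inequality. We study its solvability for three-dimensional conductors. An algorithm that alternates a field update with a time-adaptive local minimization is shown to converge, along subsequences, to parameterized balanced viscosity solutions. These satisfy the inequality away from countably many jumps, and they satisfy an exact energy balance. Neither smallness nor a nonlocal regularization of the field dependence is needed. Solutions of the same kind are obtained from the power-law model as its exponent tends to infinity. Finally, we show that jumps cannot be avoided: for a suitable coil obeying Kim's law in a uniform applied field, the inequality has no continuous solution.
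\end{abstract}

\tableofcontents

\section{Introduction}

The slow magnetization of a hard type-II superconductor $\Omega\subset\R^3$ is commonly described by the critical-state model. The magnetic field $H=h+h_e$ is the sum of an applied field $h_e$ and the field $h$ of the induced current $J$, which vanishes outside $\Omega$. With unit permeability and without displacement current, Maxwell's equations read $\partial_tH+\curl E=0$, $\curl h=J$ and $\dv h=0$. They are closed by the law
\begin{equation}\label{law}
|J|\le j_c(x,H),\qquad E=\varrho J,\qquad \varrho\ge0,\qquad \varrho\,\bigl(j_c(x,H)-|J|\bigr)=0\qquad\text{in }\Omega .
\end{equation}
In Bean's model \cite{Bea62} the critical current density $j_c$ is constant. In real materials it depends on the field, the classical choice being Kim's law \cite{KHS62}
\begin{equation}\label{kim}
j_c(H)=\frac{j_0}{1+|H|/H_0}.
\end{equation}
Prigozhin \cite{Pri96} eliminated $E$ and obtained the quasi-variational inequality
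\begin{equation}\label{qvi}
h(t)\in K(H(t)),\qquad \int_{\R^3}\partial_tH(t)\cdot(\phi-h(t))\dd x\ge0\quad\text{for all }\phi\in K(H(t)).
\end{equation}
Here $K(H)$ consists of the fields generated by currents in $\Omega$ that are bounded by $j_c(\cdot,H)$.

If $j_c$ does not depend on $H$, then \eqref{qvi} is a well-posed variational inequality \cite{Pri96}. In that case it is also the limit of power-law models \cite{BP00,YLZ02,MiRS12}. For field-dependent $j_c$, existence is known for a long cylinder in a parallel field. There the unknown is scalar and the constraint acts on its gradient, see Rodrigues and Santos \cite{RS00,RS12} and Barrett and Prigozhin \cite{BP10}. The vectorial results known to us modify the model. In \cite{MiRS20} the bound depends on the solution through a compact nonlocal operator, and in \cite{You21} the displacement current is retained, so that the problem is no longer rate-independent. The abstract theory of state-dependent sweeping processes \cite{KM98} requires the constraint set to depend on the state with a Lipschitz constant below one. To our knowledge, the existence of solutions of \eqref{qvi} in three dimensions has remained open, and so has the convergence of the power-law model when $j_c$ depends on $H$.

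The obstacle is compactness in time. The energy estimate controls $E$ only in $L^1$, so the dissipation may concentrate at single instants. At exactly these instants approximations of $H$ need not converge uniformly, and one loses control of the product $j_c(H)|E|$. We will see that this is a property of the model itself.

A similar difficulty arises in damage mechanics. Boddin, R\"orentrop, Knees and Mosler \cite{BRKM22} treat it by updating two coupled fields in turn, while confining the rate-independent one to a ball of radius $\rho$ around its previous value. Physical time advances only by the unused part of the radius. This local minimization goes back to Efendiev and Mielke \cite{EM06}, see also \cite{Kne19}. It resolves jumps and leads to balanced viscosity (BV) solutions \cite{MRS09,MRS16}.

In this paper we transfer that idea to \eqref{qvi}. We alternate between an update of the field entering $j_c$ and a local minimization for the magnetic flux. The ball is taken with respect to the state-dependent dissipation itself. Its Lagrange multiplier is then the factor by which the current may exceed $j_c$. Unlike in \cite{BRKM22}, we have no uniform bound for the multipliers. They are, however, integrable with respect to arc length, and by the Biot--Savart law this yields uniform convergence of the magnetic field in $\overline\Omega$ at almost every arc-length parameter.

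In this way we prove the existence of parameterized BV solutions for every Lipschitz conductor and every continuous field dependence satisfying \eqref{jc} below (Theorem~\ref{thm:main}). In physical time they solve the weak form of \eqref{qvi}, with an explicit correction supported on the jump times (Corollary~\ref{cor:time}). The power-law model converges to solutions of the same kind (Theorem~\ref{thm:power}). Conversely, for every choice of $j_0$ and $H_0$ in \eqref{kim} there is a conductor for which \eqref{qvi} has no continuous solution (Theorem~\ref{thm:coil}). Thus the existence question has a negative answer for continuous evolutions and a positive answer for BV solutions. We do not address uniqueness. Nor do we decide whether there always is a discontinuous weak solution for which the correction can be dropped.

Several ingredients are borrowed. Time rescaling for state-dependent yield sets was used in plasticity in \cite{DDS11,BFM12}, where a mollification supplies the spatial compactness. Rate-independent limits of power-type dissipations in a fixed metric are studied in \cite{MRS12}. Our chain rule follows the argument for convex functionals in \cite[Section~1.2]{AGS08}. Spontaneous jumps in a convex system with a state-dependent threshold are also known from Coulomb friction, see \cite{BI25}.

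\section{Set-up and notation}

Throughout, $\Omega\subset\R^3$ is a bounded open set with Lipschitz boundary and arbitrary topology. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\R^3;\R^3)$. The norms of $L^q(\Omega)$ and $C(\overline\Omega)$ are $\|\cdot\|_q$ and $\|\cdot\|_C$.

\subsection{Function spaces}
For $q\in[2,\infty]$ let
\[
\cD_q=\bigl\{h\in L^2(\R^3;\R^3):\ \dv h=0,\ \curl h\in L^q(\R^3;\R^3),\ \curl h=0\text{ a.e.\ outside }\Omega\bigr\},
\]
with norm $\|\curl h\|_q$. Each $h\in\cD_q$ is given by the Biot--Savart law $h=\cB\curl h$, where
\[
\cB J(x)=\frac1{4\pi}\int J(x')\times\frac{x-x'}{|x-x'|^3}\dd x' .
\]
The state space $\cH$ is the closure of $\cD_\infty$ in $L^2(\R^3;\R^3)$, and $P$ is the orthogonal projection onto $\cH$. Smooth solenoidal fields with compact support in $\Omega$ are $L^2$-dense in $\curl\cD_2$, see \cite[Theorem~I.1.4]{Tem77}. Hence $\cD_q\subset\cH$ for all $q$. We also use
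\[
|v|_*=\sup\bigl\{(v,\phi):\ \phi\in\cD_\infty,\ \|\curl\phi\|_\infty\le1\bigr\}.
\]

\begin{lemma}[Compactness]\label{lem:comp}
The operator $\cB$ is compact from $L^4(\Omega)$ into $L^2(\R^3)\cap C_0(\R^3)$. Moreover, $|\cdot|_*$ is a norm on $\cH$ that metrizes weak convergence on bounded sets, and
\begin{equation}\label{ehrling}
\forall\delta>0\ \exists C_\delta\ \forall f\in\cD_4:\qquad \|f\|_C\le\delta\|\curl f\|_4+C_\delta|f|_* .
\end{equation}
\end{lemma}

\begin{proof}
The kernel belongs to $L^{4/3}_{\rm loc}$. Therefore the fields $\cB J$ with $\|J\|_4\le1$ are bounded, equicontinuous and uniformly $O(|x|^{-2})$ at infinity. The Arzel\`a--Ascoli theorem gives the first claim. In particular, the unit ball of $\cD_\infty$ is relatively compact in $\cH$. Since it spans a dense subspace, the second claim follows.

If \eqref{ehrling} failed, there would be a bounded sequence in $\cD_4$ with $\|f_i\|_C=1$ and $|f_i|_*\to0$. A subsequence would converge in $L^2\cap C_0$ to some $f\in\cH$ with $\|f\|_C=1$ and $|f|_*=0$, which is impossible.
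\end{proof}

\subsection{Assumptions on the data}\label{sec:data}
The function $j_c:\Omega\times\R^3\to\R$ is measurable in $x$ and satisfies
\begin{equation}\label{jc}
0<j_-\le j_c\le j_+,\qquad |j_c(x,H)-j_c(x,H')|\le\omega(|H-H'|).
\end{equation}
Here $\omega$ is bounded and nondecreasing with $\omega(0+)=0$. We fix a final time $T>0$ and an initial field $h_0\in\cD_\infty$. For convenience the applied field is given for all $t\ge0$. We assume that $h_e\in C^1\bigl([0,\infty);L^2(\R^3)\cap C(\overline\Omega)\bigr)$ and that $h_e$ is constant for large $t$.

\begin{remark}\label{rem:kim}
Uniform applied fields are included, after cutting off their vector potential outside a neighborhood of $\overline\Omega$. Kim's law is included as well. Indeed, $|J|\le j_0$ implies $|H|\le R_0$ in $\Omega$, where $R_0$ depends only on $\Omega$, $j_0$ and $h_e$. Replacing \eqref{kim} by $\max\{j_c(H),j_c(R_0)\}$ gives \eqref{jc} and does not change \eqref{qvi}.
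\end{remark}

\subsection{Energy functional and dissipation potential}
For a measurable field $G$ on $\Omega$ and $\phi\in\cD_\infty$ we define
\[
\Gamma(G;\phi)=\Bigl\|\frac{\curl\phi}{j_c(\cdot,G)}\Bigr\|_\infty,\qquad
K(G)=\{\phi\in\cD_\infty:\Gamma(G;\phi)\le1\},\qquad
\cR(G;v)=\max_{\phi\in K(G)}(v,\phi).
\]
For $\phi\in\cH\setminus\cD_\infty$ we put $\Gamma(G;\phi)=\infty$. The set $K(G)$ is convex, symmetric and compact in $\cH$. Thus $\cR(G;\cdot)$ is a continuous norm on $\cH$ with
\begin{equation}\label{dual}
j_-|v|_*\le\cR(G;v)\le j_+|v|_*,\qquad (v,\phi)\le\cR(G;v)\,\Gamma(G;\phi)\quad\text{for }\phi\in\cD_\infty .
\end{equation}
The flux variable is $z=PH=h+Ph_e(t)$, and the energy is $\cE(t,z)=\frac12\|z-Ph_e(t)\|^2$. In this notation \eqref{qvi} becomes the rate-independent system $0\in\partial_{\dot z}\cR(H;\dot z)+\mathrm D_z\cE(t,z)$.

\begin{lemma}[Continuity properties of the constraint]\label{lem:cont}
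For $\phi\in\cD_\infty$ and $G,G'\in C(\overline\Omega)$ we have
\begin{equation}\label{cont}
|\Gamma(G;\phi)-\Gamma(G';\phi)|\le j_-^{-2}\,\omega(\|G-G'\|_C)\,\|\curl\phi\|_\infty .
\end{equation}
Further, let $p_n\in[4,\infty]$ with $p_n\to\infty$, let $G_n\to G$ in $C(\overline\Omega)$, and let $\phi_n\in\cD_{p_n}$ and $\phi\in\cH$ satisfy $|\phi_n-\phi|_*\to0$. Then
\begin{equation}\label{lsc}
\Gamma(G;\phi)\le\liminf_{n\to\infty}\Bigl\|\frac{\curl\phi_n}{j_c(\cdot,G_n)}\Bigr\|_{p_n}.
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{cont} is immediate from \eqref{jc}. For \eqref{lsc} we may assume that the norms converge to a finite limit $\Lambda$. By Lemma~\ref{lem:comp}, $\phi_n\to\phi$ in $\cH$. Hence $\curl\phi_n\rightharpoonup\curl\phi$ in $L^q$ for every finite $q\ge4$. Since $1/j_c(\cdot,G_n)$ converges uniformly, H\"older's inequality gives $\|\curl\phi/j_c(\cdot,G)\|_q\le|\Omega|^{1/q}\Lambda$. Now let $q\to\infty$.
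\end{proof}

\section{Approximation scheme combining a field update with local minimization}

Let an arc-length parameter $\rho\in(0,1]$ be given. We suppress it in the notation for the iterates.

\begin{algorithm}\label{alg}
Set $t_0=0$ and $z_0=h_0+Ph_e(0)$. For $k=1,2,\dots$ compute
\begin{align*}
G_k&=h_{k-1}+h_e(t_{k-1}),\\
z_k&=\argmin\bigl\{\cE(t_{k-1},z)+\cR(G_k;z-z_{k-1}):\ z\in\cH,\ \cR(G_k;z-z_{k-1})\le\rho\bigr\},\\
h_k&=z_k-Ph_e(t_{k-1}),\\
t_k&=t_{k-1}+\rho-\cR(G_k;z_k-z_{k-1}).
\end{align*}
\end{algorithm}

The minimization problem is continuous and uniformly convex on a closed convex set. It therefore has a unique solution. We abbreviate $v_k=z_{k-1}-z_k$ and $d_k=\cR(G_k;v_k)\in[0,\rho]$.

\subsection{Properties of the iterates}

\begin{lemma}[Optimality properties]\label{lem:opt}
For every $k\ge1$ we have $h_k\in\cD_\infty$, and there is $m_k\ge1$ such that
\begin{equation}\label{opt}
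\Gamma(G_k;h_k)\le m_k,\qquad (v_k,h_k)=m_kd_k,\qquad (m_k-1)(\rho-d_k)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The increment $v_k$ minimizes $\frac12\|z_{k-1}-Ph_e(t_{k-1})-v\|^2+\cR(G_k;v)$ subject to $\cR(G_k;v)\le\rho$. The constraint is convex and continuous, and it holds strictly at $v=0$. Hence there is a multiplier $\lambda\ge0$ with $\lambda(\rho-d_k)=0$ and $h_k\in(1+\lambda)\,\partial\cR(G_k;v_k)$. Since $\cR(G_k;\cdot)$ is the support function of $K(G_k)$,
\[
\partial\cR(G_k;v_k)=\{\phi\in K(G_k):(v_k,\phi)=d_k\}.
\]
This gives \eqref{opt} with $m_k=1+\lambda$.
\end{proof}

\subsection{Construction and properties of interpolants}
We divide the interval $[(k-1)\rho,k\rho]$ into two parts, of lengths $d_k$ and $\rho-d_k$.
\begin{itemize}
\item On the first part, $\hat t=t_{k-1}$ and $\hat z$ runs affinely from $z_{k-1}$ to $z_k$. Note that $d_k=0$ implies $z_k=z_{k-1}$.
\item On the second part, $\hat z=z_k$ and $\hat t$ increases with unit speed to $t_k$.
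\end{itemize}
We then set $\hat h=\hat z-Ph_e(\hat t)$. The next definition collects the properties of these curves that enter the convergence proof. It will be used again in Section~\ref{sec:power}.

\begin{definition}[Approximating sequence]\label{def:approx}
Let $\hat t_n:[0,\infty)\to[0,\infty)$ be nondecreasing and $1$-Lipschitz with $\hat t_n(0)=0$. Let $\hat h_n\in C([0,\infty);\cH)$ with $\hat h_n(0)=h_0$. Put $r_n=1-\hat t_n'$ and $\hat H_n=\hat h_n+h_e(\hat t_n)$.

We call $(\hat t_n,\hat h_n)$ an \emph{approximating sequence} if there are a constant $C$, numbers $\eps_n\to0$, exponents $p_n\in[4,\infty]$ with $p_n\to\infty$, and measurable functions $m_n\ge1$, $\underline t_n\ge0$ and $\overline h_n,\underline h_n$ with values in $\cD_{p_n}$, such that the following holds with $G_n=\underline h_n+h_e(\underline t_n)$. For all $s_1<s_2$, all $s\geq0$ and all $\phi\in\cD_\infty$,
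\begin{gather}
\bigl(\hat H_n(s_1)-\hat H_n(s_2),\phi\bigr)\le(1+\eps_n)\int_{s_1}^{s_2}r_n\,\Gamma(G_n;\phi)\dd\sigma,\label{A1}\\
\tfrac12\|\hat h_n(s)\|^2+\int_0^sm_nr_n\dd\sigma\le\tfrac12\|h_0\|^2-\int_0^s\bigl(\dot h_e(\hat t_n),\hat h_n\bigr)\hat t_n'\dd\sigma+\eps_ns,\label{A2}\\
\int_0^s\|\curl\underline h_n\|_4\dd\sigma\le C\Bigl(1+\int_0^sm_n\dd\sigma\Bigr).\label{A3}
\end{gather}
Almost everywhere in $[0,\infty)$,
\begin{gather}
\hat t_n'(m_n-1)\le\eps_n,\qquad\Bigl\|\frac{\curl\overline h_n}{j_c(\cdot,G_n)}\Bigr\|_{p_n}\le(1+\eps_n)m_n,\label{A4}\\
|\overline h_n-\hat h_n|_*+|\underline h_n-\hat h_n|_*+|\underline t_n-\hat t_n|\le\eps_n.\label{A5}
\end{gather}
\end{definition}

\begin{proposition}[Discrete energy dissipation inequality]\label{prop:disc}
For any $\rho_n\to0$, the interpolants of Algorithm~\ref{alg} form an approximating sequence. Relations \eqref{A1}, \eqref{A2} and \eqref{A4} even hold with $\eps_n=0$.
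\end{proposition}

\begin{proof}
Take $p_n=\infty$. On the $k$-th interval let $m_n$, $\overline h_n$, $\underline h_n$ and $\underline t_n$ have the values $m_k$, $h_k$, $h_{k-1}$ and $t_{k-1}$. Then $G_n$ has the value $G_k$.

On the first part of this interval we have $r_n=1$, $\hat z'=-v_k/d_k$ and $\hat h=h_k+\vartheta v_k$ with $\vartheta\in[0,1]$. By \eqref{dual} and \eqref{opt},
\[
-\frac{\mathrm d}{\mathrm ds}(\hat H,\phi)=\frac{(v_k,\phi)}{d_k}\le\Gamma(G_k;\phi),\qquad
\frac{\mathrm d}{\mathrm ds}\frac12\|\hat h\|^2=-\frac{(v_k,h_k+\vartheta v_k)}{d_k}\le-m_k .
\]
On the second part we have $r_n=0$, the product $(\hat H,\phi)$ is constant, and $\frac{\mathrm d}{\mathrm ds}\frac12\|\hat h\|^2=-(\dot h_e(\hat t),\hat h)$. This proves \eqref{A1} and \eqref{A2}.

The second part has positive length only if $d_k<\rho$, and then $m_k=1$. Together with $\Gamma(G_k;h_k)\le m_k$ this gives \eqref{A4}. For $s>\rho$ we have $\underline h_n(s)=\overline h_n(s-\rho)$. Thus \eqref{A3} follows from $\|\curl h_k\|_\infty\le j_+m_k$ and $h_0\in\cD_\infty$. Finally, $|v_k|_*\le\rho/j_-$ and $|t_k-t_{k-1}|\le\rho$ give \eqref{A5} with $\eps_n=C\rho_n$.
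\end{proof}

\begin{lemma}[Uniform bounds and finite number of iterations]\label{lem:bounds}
There is a constant $C_0$, depending only on $h_0$ and $h_e$, such that every approximating sequence satisfies, whenever $\eps_ns\le1$,
\begin{equation}\label{bounds}
\|\hat h_n(s)\|+\int_0^sm_nr_n\dd\sigma\le C_0,\qquad \hat t_n(s)\ge s-C_0,\qquad \int_0^sm_n\dd\sigma\le C_0+(1+\eps_n)s .
\end{equation}
Algorithm~\ref{alg} reaches the time $T$ after at most $1+(T+C_0)/\rho$ steps.
\end{lemma}

\begin{proof}
Let $V=\int_0^\infty\|\dot h_e\|\dd t$ and $X=\max_{[0,s]}\|\hat h_n\|$. By \eqref{A2}, $\frac12X^2\le\frac12\|h_0\|^2+VX+1$. This bounds $X$, and then \eqref{A2} bounds $\int_0^s m_nr_n$. Next, $s-\hat t_n(s)=\int_0^sr_n\le\int_0^sm_nr_n$. The last bound follows from $m_n=m_nr_n+m_n\hat t_n'$ and \eqref{A4}. For the algorithm these arguments apply with $\eps_n=0$, so that $t_k\ge k\rho-C_0$ for all $k$.
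\end{proof}

\subsection{Convergence towards parameterized BV solutions}
We fix $\bar S=T+C_0+1$.

\begin{theorem}[Convergence result]\label{thm:main}
Let the assumptions of Section~\ref{sec:data} hold. Let $(\hat t_n,\hat h_n)$ be an approximating sequence, for instance the interpolants of Algorithm~\ref{alg} with $\rho_n\to0$. Then, along a subsequence,
\[
\hat t_n\to\hat t\quad\text{in }C([0,\bar S]),\qquad\hat h_n\to\hat h\quad\text{in }C([0,\bar S];\cH).
\]
The function $\hat t$ is nondecreasing and $1$-Lipschitz, with $\hat t(0)=0$ and $\hat t(\bar S)>T$, and $\hat h(0)=h_0$. Put
\[
\hat H=\hat h+h_e(\hat t),\qquad r=1-\hat t',\qquad m=\max\{1,\Gamma(\hat H;\hat h)\}.
\]
Then $m$ is integrable and lower semicontinuous. The limit satisfies Faraday's law in the form
\begin{equation}\label{faraday}
\bigl(\hat H(s_1)-\hat H(s_2),\phi\bigr)\le\int_{s_1}^{s_2}r\,\Gamma(\hat H;\phi)\dd\sigma\qquad\text{for all }s_1<s_2,\ \phi\in\cD_\infty,
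\end{equation}
the complementarity relation
\begin{equation}\label{compl}
\hat t'\,(m-1)=0\qquad\text{a.e.\ in }[0,\bar S],
\end{equation}
and the energy dissipation balance
\begin{equation}\label{edb}
\tfrac12\|\hat h(s)\|^2+\int_0^smr\dd\sigma=\tfrac12\|h_0\|^2-\int_0^s\bigl(\dot h_e(\hat t),\hat h\bigr)\hat t'\dd\sigma\qquad\text{for all }s\in[0,\bar S].
\end{equation}
A pair $(\hat t,\hat h)$ with these properties is called a \emph{parameterized BV solution} of the critical-state model.
\end{theorem}

\begin{remark}
The function $r$ is the rate of hysteretic dissipation, and $(m-1)r$ is the additional dissipation during jumps. Suppose that at some $s$ we have $-\partial_s\hat H=\curl E$ with $\int_\Omega j_c|E|\dd x=r$. Then \eqref{edb} says that $\int_\Omega E\cdot J\dd x=m\int_\Omega j_c|E|\dd x$, while $|J|\le mj_c$. This is the law \eqref{law} with $j_c$ replaced by $mj_c$. By \eqref{compl}, $m=1$ whenever time advances.
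\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps_n\bar S\le1$ for all $n$.

\emph{Step 1: compactness.} By \eqref{bounds}, the functions $\hat h_n$ are bounded in $\cH$. By \eqref{A1}, \eqref{jc} and the regularity of $h_e$, they are uniformly Lipschitz with respect to $|\cdot|_*$. Lemma~\ref{lem:comp} and the Arzel\`a--Ascoli theorem provide a subsequence with
\[
\hat t_n\to\hat t\ \text{ uniformly},\qquad \max_{[0,\bar S]}|\hat h_n-\hat h|_*\to0 .
\]
The limit $\hat h$ is bounded in $\cH$ and Lipschitz with respect to $|\cdot|_*$. Moreover, $\hat h_n(s_n)\rightharpoonup\hat h(s)$ whenever $s_n\to s$, and $r_n\overset{*}{\rightharpoonup}r$ in $L^\infty(0,\bar S)$. The bound $\hat t(\bar S)>T$ follows from \eqref{bounds}.

\emph{Step 2: convergence of the field in $C(\overline\Omega)$.} By \eqref{A5}, $|\underline h_n-\hat h|_*\to0$ in $L^\infty(0,\bar S)$. By \eqref{A3} and \eqref{bounds}, $\int_0^{\bar S}\|\curl\underline h_n\|_4\le C_1$. Closed balls of $\cD_4$ are compact in $\cH$, hence closed for $|\cdot|_*$. Fatou's lemma therefore gives $\int_0^{\bar S}\|\curl\hat h\|_4\le C_1$ as well. Now \eqref{ehrling} yields
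\[
\limsup_{n\to\infty}\int_0^{\bar S}\|\underline h_n-\hat h\|_C\dd\sigma\le2\delta C_1\qquad\text{for every }\delta>0 .
\]
Thus, along a further subsequence, $G_n(s)\to\hat H(s)$ in $C(\overline\Omega)$ for almost every $s$.

\emph{Step 3: the multipliers.} By Step 2, \eqref{A4}, \eqref{A5} and \eqref{lsc},
\[
m\le\liminf_{n\to\infty}m_n\qquad\text{a.e.\ in }[0,\bar S].
\]
If $s_i\to s$ and $m(s_i)$ is bounded, then $\hat H(s_i)\to\hat H(s)$ in $C(\overline\Omega)$ by Lemma~\ref{lem:comp}. So \eqref{lsc} shows that $m$ is lower semicontinuous. It is integrable by \eqref{bounds} and Fatou's lemma.

The bounded functions $\mu_N=\min\{N,\inf_{n\ge N}m_n\}\ge1$ increase to $\liminf_n m_n$. By \eqref{A4},
\[
\int_0^{\bar S}\hat t'(\mu_N-1)\dd\sigma=\lim_{n\to\infty}\int_0^{\bar S}\hat t_n'(\mu_N-1)\dd\sigma=0 .
\]
Letting $N\to\infty$ gives \eqref{compl}. In the same way, for $s_n\to s$,
\begin{equation}\label{lscdiss}
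\liminf_{n\to\infty}\int_0^{s_n}m_nr_n\dd\sigma\ge\sup_N\int_0^s\mu_Nr\dd\sigma\ge\int_0^smr\dd\sigma .
\end{equation}

\emph{Step 4: Faraday's law.} For fixed $\phi\in\cD_\infty$ the functions $\Gamma(G_n;\phi)$ are uniformly bounded. By Step 2 and \eqref{cont} they converge almost everywhere to $\Gamma(\hat H;\phi)$. Hence we can pass to the limit in \eqref{A1}, which gives \eqref{faraday}.

\emph{Step 5: energy balance and strong convergence.} The functions $(\dot h_e(\hat t_n),\hat h_n)$ are uniformly bounded and converge pointwise. So the power term in \eqref{A2} converges. For $s_n\to s$, we obtain from \eqref{A2} and \eqref{lscdiss}
\[
\limsup_{n\to\infty}\tfrac12\|\hat h_n(s_n)\|^2\le\tfrac12\|h_0\|^2-\int_0^s\Bigl(mr+\bigl(\dot h_e(\hat t),\hat h\bigr)\hat t'\Bigr)\dd\sigma .
\]
By Lemma~\ref{lem:chain} below, the right-hand side is at most $\frac12\|\hat h(s)\|^2$. Since $\hat h_n(s_n)\rightharpoonup\hat h(s)$, equality holds throughout. This proves \eqref{edb} and $\hat h_n(s_n)\to\hat h(s)$ in $\cH$. Finally, $\hat h$ is weakly continuous and has continuous norm. It is therefore continuous, and the convergence is uniform.
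\end{proof}

\begin{lemma}[Chain rule inequality]\label{lem:chain}
Let $\hat t$ be nondecreasing and $1$-Lipschitz. Let $\hat h:[0,\bar S]\to\cH$ be bounded and weakly continuous. Assume that $m$ is integrable and that \eqref{faraday} holds. Then, for almost every $s$,
\begin{equation}\label{diff}
\limsup_{\tau\downarrow0}\frac1\tau\bigl(\hat H(s)-\hat H(s+\tau),\phi\bigr)\le r(s)\,\Gamma(\hat H(s);\phi)\qquad\text{for all }\phi\in\cD_\infty .
\end{equation}
Moreover, $e=\frac12\|\hat h\|^2$ is absolutely continuous with $e'\ge-mr-(\dot h_e(\hat t),\hat h)\hat t'$ almost everywhere.
\end{lemma}

\begin{proof}
We have $\|\curl\hat h\|_\infty\le j_+m$, and hence $\hat H\in L^1(0,\bar S;C(\overline\Omega))$. Let $s$ be a Lebesgue point of this function and of $r$. Since $\omega$ is bounded with $\omega(0+)=0$, the mean value of $\omega(\|\hat H(\cdot)-\hat H(s)\|_C)$ over $(s,s+\tau)$ tends to zero. Thus \eqref{faraday} and \eqref{cont} give \eqref{diff}, for all $\phi$ at once.

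By \eqref{faraday}, $\hat h$ is Lipschitz with respect to $|\cdot|_*$. If $m(s)<\infty$, convexity therefore gives, for every $s'$,
\begin{equation}\label{convex}
e(s')-e(s)\ge\bigl(\hat h(s),\hat h(s')-\hat h(s)\bigr)\ge-Cm(s)\,|s'-s| .
\end{equation}
Hence $|e(s')-e(s)|\le C(m(s)+m(s'))|s'-s|$. The difference quotients of $e$ are thus equi-integrable, and $e$ agrees almost everywhere with an absolutely continuous function $\tilde e$.

Let $s$ be arbitrary. Weak lower semicontinuity of the norm gives $e(s)\le\tilde e(s)$. Since $m$ is integrable, there are points $s_i\to s$ with $e(s_i)=\tilde e(s_i)$ and $m(s_i)|s_i-s|\to0$. Then \eqref{convex}, used at $s_i$, gives $e(s)\ge\tilde e(s)$. So $e=\tilde e$ everywhere.

Finally, divide the first inequality in \eqref{convex} by $s'-s>0$ and apply \eqref{diff} with $\phi=\hat h(s)$. Since $\Gamma(\hat H;\hat h)\le m$, this gives the bound for $e'$.
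\end{proof}

\subsection{Return to the physical time}
For $t\in[0,T]$ let $I_t=\hat t^{-1}(t)$, and let $\cJ$ be the at most countable set of times for which this interval has positive length. We define
\[
s(t)=\max I_t,\qquad h(t)=\hat h(s(t)),\qquad H(t)=h(t)+h_e(t).
\]

\begin{corollary}[The quasi-variational inequality]\label{cor:time}
The function $h:[0,T]\to\cH$ is right-continuous and has left limits, where $h(0-):=h_0$. Its jump set is $\cJ$, and the energy released at $t\in\cJ$ is $\int_{I_t}m\dd\sigma$. We have $h(t)\in K(H(t))$ for every $t$.

Moreover, let $t_1<t_2$, and let $\phi\in W^{1,1}(t_1,t_2;\cH)$ satisfy $\phi(t)\in K(H(t))$ for all $t$. Then
\begin{equation}\label{weak}
\Bigl[\tfrac12\|h-\phi\|^2\Bigr]_{t_1}^{t_2}+\int_{t_1}^{t_2}\bigl(\dot h_e+\dot\phi,h-\phi\bigr)\dd t
\le\sum_{t\in\cJ\cap(t_1,t_2]}\ \int_{I_t}\Bigl(\Gamma(\hat H(\sigma);\phi(t))-m(\sigma)\Bigr)\dd\sigma .
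\end{equation}
\end{corollary}

On an interval without jumps the right-hand side vanishes, and \eqref{weak} is the usual weak form of \eqref{qvi}. The contribution of a jump is nonpositive if $\phi(t)$ remains admissible along the transition.

\begin{proof}
The function $s(\cdot)$ is increasing and right-continuous, with left limits $\min I_t$. On $I_t$ we have $r=1$ almost everywhere. The statements about the jumps thus follow from the continuity of $\hat h$ and from \eqref{edb}. Every right neighborhood of $s(t)$ meets $\{\hat t'>0\}$ in a set of positive measure. By \eqref{compl} and lower semicontinuity, $m(s(t))=1$, that is, $h(t)\in K(H(t))$.

Put $\psi=\phi\circ\hat t$ and $F=(\hat H,\psi)$ on $[s(t_1),s(t_2)]$. The function $\psi$ is absolutely continuous in $\cH$, and $\|\curl\psi\|_\infty\le j_+$. We split
\[
F(s+\tau)-F(s)=\bigl(\hat H(s+\tau)-\hat H(s),\psi(s)\bigr)+\bigl(\hat H(s+\tau),\psi(s+\tau)-\psi(s)\bigr).
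\]
By \eqref{faraday}, $F$ is absolutely continuous. By \eqref{diff}, $F'\ge-r\,\Gamma(\hat H;\psi)+(\hat H,\psi')$ almost everywhere. Combining this with \eqref{edb}, we find
\[
\frac{\mathrm d}{\mathrm ds}\frac12\|\hat h-\psi\|^2+\bigl(\dot h_e(\hat t)\hat t'+\psi',\hat h-\psi\bigr)\le r\bigl(\Gamma(\hat H;\psi)-m\bigr).
\]
Outside the intervals $I_t$ with $t\in\cJ$ we have $\hat H=H\circ\hat t$, so the right-hand side is nonpositive there. Integration and the substitution $t=\hat t(s)$ give \eqref{weak}.
\end{proof}

\section{The power-law limit}\label{sec:power}

In computations, \eqref{law} is usually replaced by the power law
\[
E=\Bigl(\frac{|J|}{j_c(x,H)}\Bigr)^{p-1}\frac J{|J|}
\]
with a large exponent $p\ge4$. A weak solution of this model is a function $h_p\in C([0,\infty);\cH)\cap L^p_{\rm loc}([0,\infty);\cD_p)$ with $h_p(0)=h_0$ and
\begin{equation}\label{pl}
\frac{\mathrm d}{\mathrm dt}(H_p,\phi)+\int_\Omega E_p\cdot\curl\phi\dd x=0\qquad\text{for all }\phi\in\cD_p .
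\end{equation}
Here $H_p=h_p+h_e$, and $E_p$ is given by the power law with $J=\curl h_p$. The operator in \eqref{pl} is bounded and coercive. It is monotone for frozen $H$, and hence pseudomonotone by Lemma~\ref{lem:comp}. Weak solutions therefore exist by the standard theory \cite[Chapter~8]{Rou13}. The following result applies to any choice of them.

\begin{theorem}[Convergence of the power-law model]\label{thm:power}
Let the assumptions of Section~\ref{sec:data} hold, and let $h_p$ be weak solutions along a sequence $p\to\infty$. There are a subsequence and a parameterized BV solution such that the function $h$ of Corollary~\ref{cor:time} satisfies
\[
h_p(t)\to h(t)\quad\text{strongly in }L^2(\R^3)\qquad\text{for every }t\in[0,T]\setminus\cJ .
\]
\end{theorem}

\begin{proof}
Write $g=j_c(\cdot,H_p)$ and
\[
N=\Bigl(\int_\Omega g\,\bigl(|\curl h_p|/g\bigr)^p\dd x\Bigr)^{1/p}.
\]
By \eqref{pl}, $\partial_th_p\in L^{p'}_{\rm loc}([0,\infty);\cD_p^*)$. The chain rule in the Gelfand triple $\cD_p\subset\cH\subset\cD_p^*$ and H\"older's inequality give
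\begin{equation}\label{plest}
\frac{\mathrm d}{\mathrm dt}\frac12\|h_p\|^2+N^p=-(\dot h_e,h_p),\qquad
-\frac{\mathrm d}{\mathrm dt}(H_p,\phi)\le(j_+|\Omega|)^{1/p}N^{p-1}\,\Gamma(H_p;\phi)
\end{equation}
for all $\phi\in\cD_\infty$.

Let $\hat t_p$ be the inverse of $\sigma_p(t)=t+\int_0^tN^{p-1}\dd t'$, and let $\hat h_p=h_p\circ\hat t_p$. Regarding $N$ as a function of $s$, we have
\[
\hat t_p'=\frac1{1+N^{p-1}},\qquad r_p=\frac{N^{p-1}}{1+N^{p-1}} .
\]
In Definition~\ref{def:approx} we choose $m_p=\max\{1,N\}$, $\overline h_p=\underline h_p=\hat h_p$ and $\underline t_p=\hat t_p$. Then \eqref{A5} is trivial. Further,
\[
(m_p-N)r_p\le\max_{0\le a\le1}(1-a)a^{p-1}\le\frac1p,\qquad
\hat t_p'(m_p-1)=\frac{(N-1)_+}{1+N^{p-1}}\le\frac1{p-1},
\]
where the last step is Bernoulli's inequality. Also $\|\curl h_p/g\|_p\le j_-^{-1/p}N$. These estimates and \eqref{plest} give \eqref{A1}--\eqref{A4} with some $\eps_p=O(1/p)$.

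Thus Theorem~\ref{thm:main} applies. For $t\in[0,T]$, every accumulation point of $\sigma_p(t)$ lies in $I_t$. If $t\notin\cJ$, then $\sigma_p(t)\to s(t)$. The uniform convergence of $\hat h_p$ then gives $h_p(t)=\hat h_p(\sigma_p(t))\to h(t)$.
\end{proof}

\section{A coil without continuous solutions}

We now show that jumps have to be admitted. The example is a short-circuited coil whose wire has one constriction. The current of the coil shields the constriction from the applied field, and only because of this shielding can the constriction carry that current. When the applied field grows, both are lost at once.

\begin{theorem}[Nonexistence of continuous solutions]\label{thm:coil}
Let $j_c$ be given by \eqref{kim} with arbitrary $j_0,H_0>0$. There are a bounded Lipschitz domain $\Omega$, a spatially uniform applied field that is affine in $t\in[0,2]$, and an initial field $h_0\in K(h_0+h_e(0))$ with the following property. No weakly continuous function $h:[0,2]\to\cH$ with $h(0)=h_0$ satisfies $h(t)\in K(h(t)+h_e(t))$ for almost every $t$.

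In particular, \eqref{qvi} has no continuous solution, and every parameterized BV solution has a jump.
\end{theorem}

\begin{proof}
Rescaling lengths and fields changes $j_0$ and $H_0$ independently. It therefore suffices to treat one pair of values. We use cylindrical coordinates $(y,\varphi)$, where $y_1$ is the distance from the axis and $y_2$ is the height.

\emph{Step 1: choice of the parameters.} Let $\mathbb T$ be the solid ring with cross-section $Q=(1,2)\times(-\frac12,\frac12)$, and let $b=\cB(e_\varphi1_{\mathbb T})$. This field is continuous. By symmetry, $b=\beta e_3$ on the circle $\{y=(1,0)\}$. At the point with $\varphi=0$, the Biot--Savart integrand for $\beta$ is a positive multiple of $y_1'-\cos\varphi'$, which is positive on $\mathbb T$. Hence $\beta>0$.

Put $B=\beta+\max|b|$ and $H_0=\beta/8$. Choose $\kappa\in(0,\frac14)$ with $8\kappa^2(1+B/H_0)<1$, and set
\[
j_0=\frac2{\pi\kappa^2},\qquad h_e(t)=-(1+t)\beta e_3\quad\text{near }\overline{\mathbb T}.
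\]
By the choice of $\kappa$, the value of $j_c$ at field strength $B$ exceeds $16/\pi$.

\emph{Step 2: the wire.} For even $n$, divide $Q$ into $n^2$ equal squares. There is a simple closed polygon with edges of length $1/n$ whose vertices are all the centers. Let $c:\R/2\pi n^2\mathbb Z\to Q$ run through it with constant speed, one edge per period $2\pi$, starting at a center closest to $(1,0)$. Let $a(\theta)=\kappa$ for $|\theta|\le1$ and $a(\theta)=\frac14$ for $|\theta|\ge2$, with $a$ affine in between. We define
\[
\Omega_n=\bigl\{(y,\varphi):\ |y-c(\theta)|<a(\theta)/n\ \text{ for some }\theta\equiv\varphi\bmod2\pi\bigr\}\subset\mathbb T .
\]
For fixed $\theta$, the $n^2$ points $c(\theta+2\pi i)$ have mutual distances at least $1/(\sqrt2\,n)$. Hence even the larger tube of radius $1/(3n)$ is embedded, and $\Omega_n$ is a Lipschitz solid torus. On the larger tube $\theta$ is well defined modulo $2\pi n^2$, with $\nabla\theta=e_\varphi/y_1$. The constriction $\{|\theta|\le2\}$ lies within distance $O(1/n)$ of the circle $\{y=(1,0)\}$.

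Let $h\in\cD_\infty$ for the conductor $\Omega_n$, and let $J=\curl h$. Then $\int J\cdot\nabla\psi\dd x=0$ for every Lipschitz function $\psi$ on the larger tube. Taking functions of $\theta$ alone shows that the total current
\[
I=\int_{|y-c(\theta)|<a(\theta)/n}J\cdot e_\varphi\dd y
\]
is the same for almost all $\theta$. We set
\[
\iota(h)=n^2I=\frac1{2\pi}\int_{\Omega_n}J\cdot\nabla\theta\dd x .
\]
On the set $\{|J|\le j_0\}$ the functional $\iota$ is weakly continuous. Evaluating $I$ for $|\theta|\le1$ shows that $|\iota|\le\pi\kappa^2j_0=2$ on this set.

\emph{Step 3: the total current determines the field.} We claim that
\begin{equation}\label{hom}
\sup\bigl\{\|h-\iota(h)\,b\|_{L^\infty(\R^3)}:\ h\in\cD_\infty,\ |\curl h|\le j_0\bigr\}\to0\qquad\text{as }n\to\infty .
\end{equation}
Consider any sequence of such fields, with currents $J_n$ and with $\iota(h_n)\to\iota_*$. By Lemma~\ref{lem:comp}, applied on $\mathbb T$, it suffices to show that $J_n\rightharpoonup\iota_*e_\varphi1_{\mathbb T}$ in $L^4(\mathbb T)$.

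Let $v$ be a smooth field with azimuthal component $v_\varphi$ and meridional components $v_y$. Put
\[
f(\theta)=c_1(\theta)\,v_\varphi(c(\theta),\theta),\qquad \psi=v_y(c(\theta),\theta)\cdot(y-c(\theta)).
\]
Both $|c'|$ and $|y-c(\theta)|$ are $O(1/n)$. Hence $v=f(\theta)\nabla\theta+\nabla\psi+O(1/n)$ in $\Omega_n$, and
\[
\int J_n\cdot v\dd x=\iota(h_n)\int_0^{2\pi}\frac1{n^2}\sum_{i=0}^{n^2-1}f(\theta+2\pi i)\dd\theta+O(1/n).
\]
The integrand is a Riemann sum for $\int_Qy_1v_\varphi(y,\theta)\dd y$. So the right-hand side tends to $\iota_*\int_{\mathbb T}v\cdot e_\varphi\dd x$, which proves \eqref{hom}.

\emph{Step 4: the initial state.} In $\Omega_n$ let
\[
J_0=\frac1{\pi a(\theta)^2}\Bigl(e_\varphi+\frac w{y_1}\Bigr),\qquad w=c'(\theta)+\frac{a'(\theta)}{a(\theta)}\bigl(y-c(\theta)\bigr),
\]
where $w$ is read as a vector in the meridian plane. Extend $J_0$ by zero. For smooth $\psi$, the substitution $y=c(\theta)+a(\theta)\xi/n$ gives
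\[
\int J_0\cdot\nabla\psi\dd x=\frac1{\pi n^2}\int_{|\xi|<1}\int_0^{2\pi n^2}\frac{\mathrm d}{\mathrm d\theta}\,\psi\bigl(c(\theta)+a(\theta)\xi/n,\theta\bigr)\dd\theta\dd\xi=0 .
\]
Thus $h_0=\cB J_0$ belongs to $\cD_\infty$, and $\iota(h_0)=1$. Moreover, $|J_0|\le(1+O(1/n))/(\pi a^2)$, which is at most $j_0$ for large $n$. By \eqref{hom}, $h_0+h_e(0)=b-\beta e_3+o(1)$ uniformly in $\Omega_n$.

On the constriction this field is $o(1)$. There $j_c=j_0-o(1)$, whereas $|J_0|\le j_0/2+o(1)$. On the rest of the wire the field strength is at most $B+o(1)$, and $|J_0|\le16/\pi+o(1)$. By Step 1, $h_0\in K(h_0+h_e(0))$ for large $n$.

\emph{Step 5: a forbidden value of the current.} Let $t\in[0,2]$ and $h\in K(h+h_e(t))$, and write $\iota=\iota(h)$. By \eqref{hom}, the total field on the constriction is $(\iota-1-t)\beta e_3+o(1)$. Evaluating $I$ for $|\theta|\le1$, we obtain
\[
|\iota|\le\frac2{1+8\,|1+t-\iota|}+o(1),
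\]
uniformly in $t$ and $h$. For $\iota=\frac12$ the right-hand side is at most $\frac25+o(1)$. For $t=2$ it is at most $\frac29+o(1)$, because $\iota\le2$. We now fix $n$ large and put $\Omega=\Omega_n$. Then admissible states never have $\iota=\frac12$, and at $t=2$ they have $\iota<\frac12$.

Suppose that a function $h$ as in the statement exists. By Lemma~\ref{lem:comp}, Remark~\ref{rem:kim} and \eqref{lsc}, $h(t)$ is admissible for every $t$. So $t\mapsto\iota(h(t))$ is continuous. It starts at $1$, ends below $\frac12$ and omits the value $\frac12$, which is a contradiction. The last assertion follows from Corollary~\ref{cor:time}.
\end{proof}

\end{document}
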